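\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Rea}{\operatorname{Re}}

\title{Quantum spectral curve and eigenvalues\\ of the double elliptic integrable system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the eigenvalues of the Koroteev--Shakirov Hamiltonians of the double elliptic system for any number of particles, with both elliptic parameters present. The characteristic determinant of Grekov and Zotov is shown to have a kernel at explicitly known values of the spectral parameter. Consequently the generating function of the eigenvalues is, up to a factor, the only theta function whose Baxter equation has prescribed Floquet exponents. We deduce that it is the Nekrasov--Shatashvili limit of the $qq$-character of the six-dimensional gauge theory with adjoint matter, as was previously known for two particles. Finally, we prove that the eigenvalue series converge under a Brjuno condition, and that an arithmetic condition cannot be avoided.
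\end{abstract}

\subsection*{List of main notations}

{\small
$x_1,\dots,x_N$ -- exponentiated positions of the particles, $N\ge2$;

$\omega$ -- the elliptic parameter of the momenta, a number with $0<|\omega|<1$;

$p=\kappa^2$ -- the elliptic parameter of the coordinates, a formal variable until Section 5;

$q=e^\hbar$, $t=e^\eta$, $\lambda=e^u$, and $m=\eta-\hbar$;

$[u]$ -- the odd theta function (\ref{A1}), and $\Lambda$ -- its lattice of zeros;

$y_1,\dots,y_N$ -- the labels of an eigenfunction, and $\Theta(u)=\prod_j[u+y_j]$;

$\cT$ -- the $N$-dimensional space of entire functions with the same multipliers as $\Theta$;

$E(u)$ -- the generating function of the eigenvalues (\ref{eig}).
}

\section{Introduction and summary}

\subsection{Brief review}

Koroteev and Shakirov \cite{KS} defined the quantum double elliptic (Dell) system by the Hamiltonians $\hat H_n=\hO_0^{-1}\hO_n$, where
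\begin{equation}\label{O}
\hO(\lambda)=\sum_{n\in\Z}\lambda^n\hO_n=\sum_{n_1,\dots,n_N\in\Z}\omega^{\sum_i\frac{n_i^2-n_i}2}(-\lambda)^{\sum_in_i}
\prod_{i<j}\frac{\vartheta_p(t^{n_i-n_j}x_i/x_j)}{\vartheta_p(x_i/x_j)}\prod_iq^{n_ix_i\partial_i}.
\end{equation}
They conjectured that the $\hat H_n$ commute and that an affine Laumon partition function diagonalizes them. They also asked which observable of the six-dimensional gauge theory gives the eigenvalues.

Grekov and Zotov \cite{GZ} wrote (\ref{O}), which they denote by $\hO'$, in determinant form. At $p=0$ they deduced that its eigenvalues are
\begin{equation}\label{GZ}
\prod_{j=1}^N\theta_\omega(\lambda q^{\mu_j}t^{\rho_j}),\qquad \rho_j=\tfrac{N+1}2-j,
\end{equation}
where $\mu$ is a Young diagram and we have rescaled their $\lambda$. Their argument uses triangularity on symmetric polynomials and is limited to $p=0$.

Both conjectures of \cite{KS} have recently been settled by Koroteev \cite[Theorems 1.17, 1.18]{K}. A second proof of commutativity is reported in \cite{GR}, and classical integrability at $p=0$ is proved in \cite{Zo}. The eigenvalues are less well understood. In \cite{K} they are expressed through the bulk $qq$-character for two particles (Proposition 1.33), and through Wilson loops for all $N$ in the Ruijsenaars limit $\omega=0$ (Theorem 3.8). We know of no such result for $N\geq3$ with $p,\omega\ne0$, and of no convergence theorem for the Dell eigenvalues at $p\neq0$.

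\subsection{Outline of the paper and summary of results}

Throughout, the labels are assumed \emph{non-resonant}:
\begin{equation}\label{NR}
y_a-y_b+k\hbar\notin\Lambda\quad\text{for }k\in\Z,\text{ unless }a=b\text{ and }k=0.
\end{equation}

In \textbf{Section 2} we set up the eigenvalue problem and the characteristic determinant. The eigenvalues are encoded in a series $E(u)=\Theta(u)+O(p)$, whose first term is (\ref{GZ}) up to an exponential factor. Commutativity is quoted from \cite{K}. Nothing else from that work is used.

In \textbf{Section 3} we prove the main theorem. For every $a=1,\dots,N$ the Baxter equation
\begin{equation}\label{Bax}
\sum_{k\in\Z}(-1)^kp^{k^2/2}\,E\big(-y_a+(l-k)\hbar+k\eta\big)\,c_{l-k}=0,\qquad l\in\Z,
\end{equation}
has a solution $c_l=\delta_{l,0}+O(p^{1/2})$. These conditions determine $E$ up to a factor depending on $p$. Equation (\ref{Bax}) quantizes the classical curve of \cite{BH}.

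In \textbf{Section 4} we answer the question of \cite{KS} for all $N$ and all $\eta$:
\begin{equation}
E(u)\ \propto\ \lim_{\epsilon\to0}\langle\chi(u)\rangle .
\end{equation}
Here $\chi$ is the $qq$-character, the average is over $U(N)$ instantons, and $\epsilon\to0$ is the Nekrasov--Shatashvili limit \cite{NS}.

In \textbf{Section 5} we show that the normalized series $E$ converges for small $|p|$ under a condition that holds for almost all $(\hbar,y)$. For typical $\hbar$ and $\eta$ it nevertheless diverges on a residual set of $y$.

\section{Eigenvalue problem and the characteristic determinant}

\subsection{Joint eigenfunctions}

Put $p=s^{2N}$, $\kappa=s^N$ and $x_j=s^{2j}w_j$. The variables $z_j=s^2w_{j+1}/w_j$, with $w_{N+1}=w_1$, are the ratios $x_2/x_1,\dots,x_N/x_{N-1},\,px_1/x_N$. Their product is $p$. We look for eigenfunctions $x^\mu\Psi$ with $\mu\in\C^N$ and $\Psi\in\C[[z]]=\C[[z_1,\dots,z_N]]$, and set
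\[
y_j=\hbar\mu_j+\eta\rho_j,\qquad \xi_j=y_j+\hbar\,w_j\partial_{w_j}.
\]
The product over $i<j$ in (\ref{O}) equals $t^{\rho\cdot n}\Delta(t^nx)/\Delta(x)$, with $\Delta$ as in (\ref{A3}). Expanding $\Delta(t^nx)$ and summing over $n$ gives
\begin{gather}
\hO(e^u)\,x^\mu\Psi=e^{(Nu+\sum_j y_j)/2}\,x^\mu\Delta^{-1}D(u)\Psi,\label{OD}\\
D(u)=\sum_{\alpha\in\Z^N,\ \sum_j\alpha_j=0}\sgn(\alpha)\,s^{\alpha\cdot\alpha}w^\alpha\prod_j[u+\xi_j+\eta\alpha_j].\label{D}
\end{gather}

We use the following result \cite[Theorem 1.17]{K}: \emph{for every $N$ and generic $q,t$, the $\hat H_n$ commute as power series in $\omega$ whose coefficients are difference operators.}

\begin{lemma}\label{Lex}
For non-resonant $y$ and any $\eta$ there are unique $\Psi,\Phi\in\C[[z]]$ with $w$-independent part $1$, and a unique $E\in\Theta+p\,\cT[[p]]$, such that
\begin{equation}\label{eig}
D(u)\Psi=E(u)\Phi\quad\text{for all }u.
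\end{equation}
Their coefficients are holomorphic in $y$ and $\eta$. Adding a constant $c$ to all $y_j$ leaves $\Psi,\Phi$ unchanged and replaces $E(u)$ by $E(u+c)$.
\end{lemma}

\begin{proof}
Expand the Hamiltonians as $\sum_dz^df_d(\xi)$. Each coefficient of a commutator is meromorphic in $\xi,\hbar,\eta,\omega$ and regular at $\omega=0$, with zero Taylor series there. Hence the expanded operators $\hat H(\lambda)=\hO_0^{-1}\hO(\lambda)$ commute for our $\omega,\hbar,\eta$.

For generic $y$ and $\lambda_1$, the leading symbol $f_0$ of $\hat H(\lambda_1)$ satisfies $f_0(y+\hbar\alpha)\neq f_0(y)$ for all $\alpha\ne0$ with zero sum. Recursion in the degree then gives an eigenfunction $\Psi=1+\dots$ with eigenvalue in $\C[[p]]$, unique up to a factor in $\C[[p]]$. By commutativity it is an eigenfunction of every $\hat H(\lambda)$. This is (\ref{eig}), with $\Phi$ proportional to $\Delta x^{-\mu}\hO_0x^\mu\Psi$.

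Consider the coefficient of a monomial $z^d=s^{2|d|}w^\alpha$ in (\ref{eig}). For $\alpha=0$ it expresses a coefficient of $E$ through terms of lower degree. For $\alpha\ne0$ it does the same for
\[
\Psi_d\prod_j[u+y_j+\hbar\alpha_j]-\Phi_d\,\Theta(u).
\]
By (\ref{NR}) the two theta products have different zeros, so they are linearly independent. Thus the solution is unique and extends holomorphically to all non-resonant $y$. The last claim follows from uniqueness.
\end{proof}

By (\ref{OD}), the eigenvalue of $\hat H_n$ is the ratio of the coefficients of $\lambda^n$ and $\lambda^0$ in $e^{Nu/2}E(u)$, wherever $\hO_0$ is invertible. So $E$ matters only up to a factor in $1+p\,\C[[p]]$.

\subsection{The determinant}

Define operators on $\cV=\C[w_1^{\pm1},\dots,w_N^{\pm1}][[s]]$ by
\begin{equation}\label{M}
M_{ij}=\sum_{n\equiv j-i\ ({\rm mod}\ N)}s^{n^2}w_j^n\,[u+\xi_j+n\eta],\qquad 1\le i,j\le N.
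\end{equation}
Up to normalization, this is the matrix of \cite[Theorem 2.3]{GZ} with the intertwining matrix expanded in a Fourier series. Entries in different columns commute, so its determinant is well defined:
\[
\det M=\sum_{n\in\Z^N}\sgn(n)\,s^{n\cdot n}w^n\prod_j[u+\xi_j+n_j\eta].
\]
If $\sgn(n)\neq0$, then $N$ divides $\sum_jn_j$. Write $n=\alpha+k\mathbf 1$, where $\mathbf 1=(1,\dots,1)$ and $\sum_j\alpha_j=0$. Then $n\cdot n=\alpha\cdot\alpha+Nk^2$ and $\sgn(n)=(-1)^{(N-1)k}\sgn(\alpha)$. Therefore
\begin{equation}\label{detM}
\det M=\sum_{k\in\Z}(-1)^{(N-1)k}\kappa^{k^2}(w_1\cdots w_N)^k\,D(u+k\eta).
\end{equation}

\section{Quantum spectral curve}

The idea of this section is that $\det M$ has order one, as a theta function, in each momentum separately. For such operators the residue theorem prevents the Floquet exponent from moving under perturbation.

\subsection{Floquet solutions}

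We need a formal version of Hill's determinant method (compare \cite{PG} for the Toda chain). Let $R=\prod_{n\ge0}R_n$ be a completed graded commutative algebra with $R_0=\C$, and fix $v_0\in\C$. Consider series over $R$,
\[
A=\sum_{k\in\Z}X^kA_k(v),\qquad f(v)X=Xf(v+\hbar).
\]
In each degree we require a finite sum, with meromorphic coefficients that have finitely many poles on $v_0+\hbar\Z$. Put
\[
\Tr A=\sum_{l\in\Z}\ \Res_{v=v_0+l\hbar}A_0(v).
\]
The functional $\Tr$ is invariant under shifts of $v$ by $\hbar$, so $\Tr AB=\Tr BA$. By the Campbell--Hausdorff formula, $\Tr\log$ is additive on products of series with degree zero term $1$.

Let $L$ have entire coefficients and degree zero term $\theta(v)$. Suppose $\theta$ has a simple zero at $v_0$ and no other zero on $v_0+\hbar\Z$. A \emph{Floquet solution with exponent $v_0$} is a sequence $c_l\in R$, finitely supported in each degree and equal to $\delta_{l,0}$ in degree zero, such that
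\[
\sum_kL_k\big(v_0+(l-k)\hbar\big)\,c_{l-k}=0\quad\text{for all }l\in\Z.
\]

\begin{lemma}\label{LF}
A Floquet solution with exponent $v_0$ exists if and only if $\Tr\log(\theta^{-1}L)=0$. In that case the coefficients of $L^{-1}$ have at most simple poles on $v_0+\hbar\Z$.
\end{lemma}

\begin{proof}
For $v$ near $v_0$, represent $L$ by the matrix with entries $L_{l-l'}(v+l'\hbar)$. Its block with $l,l'\ne0$ has an inverse holomorphic at $v_0$. Let $g(v)=\theta(v)+\dots$ be the Schur complement of this block. Eliminating the $c_l$ with $l\ne0$ shows that a solution exists if and only if $g(v_0)=0$.

The number $\Tr\log(\theta^{-1}L)$ is the sum of the residues at $v_0$ of the diagonal entries of the logarithm. In a given degree, only closed walks of bounded length through the index $0$ contribute. So we may truncate to a large finite matrix and use ${\rm tr}\log=\log\det$. The block $l,l'\ne0$ gives a holomorphic term, whence
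\[
\Tr\log(\theta^{-1}L)=\Res_{v=v_0}\log(g/\theta).
\]
If $g(v_0)\neq0$, the lowest term of the right side is the lowest term of $g(v_0)/\theta'(v_0)$, which is non-zero. If $g(v_0)=0$, then $g/\theta$ is holomorphic and invertible at $v_0$, and the residue vanishes. In this case the block inversion formula, whose only singular factor is $1/g$, gives the last claim.
\end{proof}

\begin{lemma}\label{L1}
Let $h_n$, $n\neq0$, be commuting indeterminates of degree $n^2$. Then
\[
L=[v]+\sum_{n\ne0}h_nX^n[v+n\eta]
\]
has a Floquet solution with exponent $0$.
\end{lemma}

\begin{proof}
We have $[v]^{-1}L=1+\sum_n h_nX^n[v+n\eta]/[v+n\hbar]$. By (\ref{A2}), the $n$-th ratio is $2\pi i$-periodic and is multiplied by $e^{-nm}$ under $v\to v+\log\omega$. Hence every coefficient of $X^0$ in the logarithm is an elliptic function. Its poles lie in $\hbar\Z+\Lambda$, and the points of $\hbar\Z$ are distinct modulo $\Lambda$. The residue theorem gives $\Tr\log([v]^{-1}L)=0$.
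\end{proof}

\subsection{Kernel of the determinant}

\begin{theorem}\label{Tker}
Let $u=-y_a$. Then $(\det M)F=0$ for some $F=1+O(s)$ in $\cV$.
\end{theorem}

\begin{proof}
Let $C_i$ be the cofactor of $M_{ia}$. It acts on the variables $w_j$ with $j\ne a$. Modulo $s$ the matrix $M$ is diagonal, and by (\ref{NR}) its entries $[u+\xi_j]$ with $j\neq a$ are invertible. Hence $C_a$ is invertible, and the system
\begin{equation}\label{sys}
\sum_{i\ne a}M_{ij}\,K_i=-M_{aj},\qquad j\neq a,
\end{equation}
has a unique solution in operators $K_i$ acting on those variables. Cramer's rule holds, with cofactors placed on the left, because different columns commute. It gives $K_i=C_a^{-1}C_i$.

The $K_i$ commute. This is the theorem of Enriquez and Rubtsov \cite{ER}, and we recall the argument of \cite{BT}. For distinct $j,l\ne a$, two applications of (\ref{sys}) give
\[
\sum_{i,k\neq a}M_{ij}M_{kl}K_iK_k=M_{aj}M_{al}.
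\]
Subtracting the same identity with $j$ and $l$ exchanged yields $\sum_{i,k}M_{ij}M_{kl}(K_iK_k-K_kK_i)=0$. If all the commutators are $O(s^n)$, this shows that they are all $O(s^{n+1})$. So they vanish.

Put $K_a=1$ and read indices modulo $N$. Expansion along the column $a$ gives
\[
C_a^{-1}\det M=[v]+\sum_{n\ne0}s^{n^2}K_{a-n}\,w_a^n\,[v+n\eta],\qquad v=\hbar w_a\partial_{w_a}.
\]
The $K_i$ commute with each other and with $w_a$ and $v$. We may therefore substitute $h_n=s^{n^2}K_{a-n}$ in the solution $c_l$ of Lemma \ref{L1}, and take $F=\sum_lw_a^l\,c_l\cdot1$.
\end{proof}

\subsection{Baxter equation}

For $f\in\cT[[\kappa]]$ put
\begin{equation}\label{B}
\cB[f]=\sum_{k\in\Z}(-1)^k\kappa^{k^2}X^kf(v+k\eta).
\end{equation}

\begin{theorem}\label{Tmain}
Let $y$ be non-resonant and $\eta$ arbitrary. Then $\cB[E]$ has a Floquet solution with exponent $-y_a$ for every $a=1,\dots,N$; that is, {\rm(\ref{Bax})} holds. Any $f\in\Theta+p\,\cT[[p]]$ with this property equals $c(p)E$ for some $c\in1+p\,\C[[p]]$.
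\end{theorem}

\begin{proof}
For $n\in\Z^N$ the labels $y+\hbar n$ are again non-resonant. Put
\[
\Psi^{(n)}=w^n\Psi(y+\hbar n),\qquad \Phi^{(n)}=w^n\Phi(y+\hbar n).
\]
Both equal $w^n+O(s)$, so each family is a topological basis of $\cV$ over $\C[[s]]$. By Lemma \ref{Lex},
\[
D(u)\Psi^{(n)}=E(u;y+\hbar n)\Phi^{(n)},\qquad (w_1\cdots w_N)^k\Phi^{(n)}=\Phi^{(n+k\mathbf 1)}.
\]
Hence (\ref{detM}) gives
\[
(\det M)\Psi^{(n)}=\sum_k(-1)^{(N-1)k}\kappa^{k^2}E(u+k\eta;\,y+\hbar n)\,\Phi^{(n+k\mathbf 1)}.
\]
Expand the series of Theorem \ref{Tker} as $F=\sum_nF_n\Psi^{(n)}$, and set $c_l=(-1)^{Nl}F_{l\mathbf 1}$. Since $E(u;y+l\hbar\mathbf 1)=E(u+l\hbar;y)$, the coefficient of $\Phi^{(l\mathbf 1)}$ in $(\det M)F=0$ is (\ref{Bax}). This is a Floquet solution over $\C[[s]]$. By Lemma \ref{LF} one also exists over $\C[[\kappa]]$.

Now let $f$ have the same property, with $f-E=p^nf_n+O(p^{n+1})$. At $v_0=-y_a$, the traces in Lemma \ref{LF} for $\cB[f]$ and $\cB[E]$ differ by $p^nf_n(-y_a)/\Theta'(-y_a)$ plus higher terms. Both traces vanish, so $f_n(-y_a)=0$ for all $a$. Thus $f_n$ is a multiple of $\Theta$, and rescaling $f$ removes it. Induction on $n$ completes the proof.
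\end{proof}

\subsection*{The first correction and a check for ${\rm GL}_2$}

Write $E=\sum_kp^kE_k$ and $\Theta_a(v)=\Theta(v-y_a)$. To first order, (\ref{Bax}) gives
\begin{equation}\label{E1}
E_1(-y_a)=\frac{\Theta_a(\eta)\Theta_a(-m)}{\Theta_a(\hbar)}+\frac{\Theta_a(-\eta)\Theta_a(m)}{\Theta_a(-\hbar)}.
\end{equation}
For $N=2$ one can solve (\ref{eig}) directly. The result is $\Psi=1+\psi_+z_1+\psi_-z_2+\dots$, with
\begin{gather*}
\psi_\pm=\frac{[\eta]\,[\eta\pm(y_2-y_1)]}{[\hbar]\,[\hbar\pm(y_2-y_1)]},\\
E_1(u)=-\psi_+[u+y_1+m][u+y_2-m]-\psi_-[u+y_1-m][u+y_2+m].
\end{gather*}
This agrees with (\ref{E1}).

\section{Eigenvalues and the $qq$-character}

\subsection{Instanton averages}

Let $\nu$ be an $N$-tuple of Young diagrams with column heights $n_{a,0}\ge n_{a,1}\ge\dots$, and put $\delta_{a,k}=\epsilon n_{a,k}$. Define
\begin{gather*}
W=\sum_ae^{y_a},\qquad V=\sum_{a,k}\ \sum_{0\le l<n_{a,k}}e^{y_a-k\hbar-l\epsilon},\\
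S=W-(1-e^{-\hbar})(1-e^{-\epsilon})V,\qquad T=W^*V+e^{\hbar+\epsilon}V^*S,
\end{gather*}
where $*$ reverses the signs of exponents. The tangent character $T$ of the instanton moduli space is a sum of $2N|\nu|$ exponentials $e^\tau$ with $\tau\ne0$ \cite{NY}. The normalized average is
\begin{equation}
\langle f\rangle=\frac{\sum_\nu p^{|\nu|}\wt(\nu)f(\nu)}{\sum_\nu p^{|\nu|}\wt(\nu)},\qquad
\wt(\nu)=\prod_{e^\tau\in T}\frac{[\tau+m]}{[\tau]}.
\end{equation}
Replacing each term $\pm e^b$ of $S$ by a factor $[u+b]^{\pm1}$ gives the observable
\begin{equation}\label{Y}
Y(u)=\Theta(u)\frac{Q(u)}{Q(u-\hbar)},\qquad Q(u)=\prod_{a,k}\frac{[u+y_a-k\hbar-\delta_{a,k}]}{[u+y_a-k\hbar]}.
\end{equation}
The character is a sum over partitions $\pi$:
\begin{equation}\label{chi}
\chi(u)=\sum_\pi p^{|\pi|}\chi_\pi(u),\qquad
\chi_\pi(u)=Y(u-\ell\eta)\prod_{i=1}^\ell\frac{Y(u+\pi_im-(i-1)\eta)}{Y(u+\pi_im-i\eta)}.
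\end{equation}
Here $\ell$ is any integer not less than the length of $\pi$. The $\hat A_0$ $qq$-character of \cite{N,KP} has in addition scalar factors $1+O(\epsilon)$ and shifts $O(\epsilon)$. By (\ref{lim}) below, these do not affect the limit.

\begin{theorem}\label{Tqq}
Let $y$ be non-resonant and $\eta$ arbitrary. Each coefficient of $\langle\chi(u)\rangle$ in $p$ has a limit as $\epsilon\to0$, and
\[
\lim_{\epsilon\to0}\langle\chi(u)\rangle=c(p)E(u),\qquad c\in1+p\,\C[[p]].
\]
\end{theorem}

The proof occupies the rest of the section. Until its last paragraph we assume that
\begin{equation}\label{gen}
y_a-y_b+k\hbar+l\eta\notin\Lambda\qquad\text{for all }a,b,\ k\in\Z\text{ and }l\in\Z\setminus\{0\}.
\end{equation}
Put $\Gamma=\bigcup_a(-y_a+\hbar\Z+\Lambda)$. Then the sets $\Gamma+lm$, $l\in\Z$, are pairwise disjoint.

\subsection{Bethe roots}

Column heights are known to become Bethe roots in this limit \cite{P,NPS}. We derive this from the operation of adding one box, as in the Dyson--Schwinger equations of \cite{N}.

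Put $\gamma_{a,k}=\delta_{a,k}-\delta_{a,k+1}$ and $\gamma_{a,-1}=1$. Let $\cR$ be the ring of power series in $\epsilon$ and the $\gamma_{a,k}$, $k\geq0$, completed for the degrees $\deg\epsilon=1$ and $\deg\gamma_{a,k}=k+1$. For $u\notin\Gamma$, formula (\ref{Y}) defines a unit of $\cR$.

Fix $a$ and $k\ge0$, and let $x=v+y_a-k\hbar$. Up to units of $\cR[[x]]$,
\begin{equation}\label{loc}
Y(v)\sim\frac{x-\delta_{a,k}}{x-\delta_{a,k-1}},\qquad
Y(v+\hbar)\sim\frac{x-\delta_{a,k+1}}{x-\delta_{a,k}},\qquad Y(v-m)\sim Y(v+\eta)\sim1.
\end{equation}
For $k=0$ the factor $x-\delta_{a,-1}$ is to be read as $-1$.

Add a box to the column $(a,k)$, and mark the new quantities by a prime. With $b=y_a-k\hbar-\delta_{a,k}$, the definitions give
\[
T'-T=S^*e^b+e^{\hbar+\epsilon-b}S'.
\]
The first summand contains $+1$ and the second contains $-1$. These cancel, and we obtain
\begin{equation}\label{ratio}
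\frac{\wt(\nu')}{\wt(\nu)}=-\left.\frac{Y(v-m)\,Y'(v+\eta+\epsilon)}{Y(v)\,Y'(v+\hbar+\epsilon)}\right|_{v=-b}
=\frac{\gamma_{a,k-1}}{\gamma_{a,k}+\epsilon}\,U_{a,k}.
\end{equation}
The minus sign compensates for the factor $[-m]/[m]$ that the cancelled pair contributes to the middle expression. By (\ref{loc}), $U_{a,k}$ is a unit of $\cR$.

The box can be added exactly when $\gamma_{a,k-1}\ne0$, and removed exactly when $\gamma_{a,k}\ne0$. So for $f\in\cR$,
\begin{equation}\label{DS}
\langle\gamma_{a,k}f\rangle=p\,\langle\gamma_{a,k-1}U_{a,k}f^+\rangle .
\end{equation}
Here $f^+$ is $f$ with $\gamma_{a,k}$ increased by $\epsilon$ and, if $k>0$, with $\gamma_{a,k-1}$ decreased by $\epsilon$. The Bethe equations
\begin{equation}\label{Bethe}
\gamma_{a,k}=p\,\gamma_{a,k-1}\,U_{a,k}\big|_{\epsilon=0}
\end{equation}
have a unique solution $\gamma^\circ_{a,k}=O(p^{k+1})$, found by iteration. We claim that
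\begin{equation}\label{lim}
\langle f\rangle\in\C[[\epsilon,p]],\qquad \langle f\rangle\big|_{\epsilon=0}=f\big|_{\epsilon=0,\ \gamma=\gamma^\circ}.
\end{equation}

Indeed, write $f=f|_{\gamma=0}+\sum_{a,k}\gamma_{a,k}f_{a,k}$ and put $f^{(1)}=\sum_{a,k}\gamma_{a,k-1}U_{a,k}f_{a,k}^+\in\cR$. By (\ref{DS}), $\langle f\rangle=f|_{\gamma=0}+p\langle f^{(1)}\rangle$. Iterating gives $\langle f\rangle=\sum_np^nf^{(n)}|_{\gamma=0}$. By (\ref{Bethe}), evaluation at $\epsilon=0$, $\gamma=\gamma^\circ$ obeys the same recursion. This proves (\ref{lim}).

From now on $Q$, $Y$ and $\chi$ denote their values at $\gamma^\circ$. They are series in $p$ with coefficients meromorphic in $u$, and this $\chi(u)$ is the limit in Theorem \ref{Tqq}.

\subsection{Cancellation of poles}

The coefficients of $Y^{\pm1}$ have poles only on $\Gamma$. Both $Y$ and every $\chi_\pi$ have the multipliers of $\Theta$. We first show that
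\[
P(u)=Y(u)+p\,\frac{Y(u+m)\,Y(u-\eta)}{Y(u-\hbar)}
\]
has no poles on $\Gamma$. Take $u=v+\hbar$ with $v$ near $-y_a+k\hbar$. For $k<0$ both terms are regular. For $k\ge0$, (\ref{loc}) shows that $(x-\delta_{a,k})P$ lies in $\C[[x,p]]$. By (\ref{ratio}) and (\ref{Bethe}) it vanishes at $x=\delta_{a,k}$. It is therefore divisible by $x-\delta_{a,k}$, as required.

Give the box $(i,j)$ the content $c=(j-1)m-(i-1)\eta$, so that $c\equiv(j-i)m$ modulo $\hbar\Z$. After cancellations in (\ref{chi}), $\chi_\pi$ has one factor $Y(u+c)$ for each addable box and one factor $Y(u+c-\hbar)^{-1}$ for each removable box.

Fix $l\in\Z$. Only a factor on the diagonal $j-i=l$ can be singular on $\Gamma-lm$, and each $\pi$ has at most one such factor. Partitions that have one come in pairs $\pi$, $\pi\cup\square$. By (\ref{chi}), a pair contributes
\[
p^{|\pi|}\,P(u+c)\,\frac{\chi_\pi(u)}{Y(u+c)},
\]
where $c$ is the content of $\square$. This is regular on $\Gamma-lm$. Hence $\chi\in\Theta+p\,\cT[[p]]$.

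\subsection{Factorization of the Baxter operator}

We use the noncommutative Jacobi identity of Grekov and Nekrasov \cite{GN}, who applied it to the elliptic Calogero--Moser system; see also \cite{Ze}. Here is a proof in our conventions. Put
\[
I_k=-\kappa^{2k+1}X\,\frac{Y(v+km+\eta)}{Y(v+km)},\qquad J_r=(-1)^r\kappa^{r^2}X^{-r}\,Y(v-r\eta).
\]
Fix $r\geq0$. Pairs $(n,\pi)$ for which $\ell=n+r$ is at least the length of $\pi$ correspond bijectively to sequences $k_1>\dots>k_\ell\ge-r$, via $k_i=\pi_i+n-i$. Moving all powers of $X$ to the left and comparing with (\ref{chi}) gives
\[
I_{k_1}\cdots I_{k_\ell}\,J_r=(-1)^n\kappa^{n^2+2|\pi|}X^n\chi_\pi(v+n\eta).
\]
So $\cB[\chi]$ is the limit as $r\to\infty$ of $\cdots(1+I_{1-r})(1+I_{-r})J_r$. Since $I_{-r}J_r=J_{r-1}$, we have $(1+I_{-r})J_r=J_{r-1}(1+J_{r-1}^{-1}J_r)$. Repeating this step gives
\begin{equation}\label{fact}
\cB[\chi]=\big(\cdots(1+I_1)(1+I_0)\big)\;Y(v)\;\big((1+J_0^{-1}J_1)(1+J_1^{-1}J_2)\cdots\big).
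\end{equation}
The left factor is $1$ plus positive powers of $X$, and the right factor is $1$ plus negative powers. Neither contributes to $\Tr\log$. For $v_0=-y_a$ we obtain
\[
\Tr\log\big(\Theta^{-1}\cB[\chi]\big)=\Tr\log(Y/\Theta)=\Tr\big(\log Q(v)-\log Q(v-\hbar)\big)=0.
\]
The last equality holds because each coefficient of $\log Q$ has finitely many poles on $v_0+\hbar\Z$. Lemma \ref{LF} and the uniqueness in Theorem \ref{Tmain} now give $\chi=c(p)E$.

It remains to remove (\ref{gen}). The weights $\wt(\nu)$ are entire in $\eta$. So the coefficients of $\langle\chi(u)\rangle$ in $p$ and $\epsilon$ are meromorphic in $(u,\eta)$, with poles only on divisors $u+y_a+k\hbar+l\eta\in\Lambda$. None of these contains a line $\eta={\rm const}$, and $E$ is holomorphic in $\eta$. Hence both the absence of a pole at $\epsilon=0$ and the proportionality to $E$ extend to every $\eta$. This proves Theorem \ref{Tqq}. \qed

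\section{Convergence of the eigenvalues}

Fix $u_*$ with $\Theta(u_*)\ne0$, and rescale $E$ so that $E(u_*)=\Theta(u_*)$. Put
\[
\Gamma_n=\{-y_a+l\hbar:\ 1\le a\le N,\ |l|\le n\}+\Lambda,
\]
and let $\Omega(n)$ be the least distance between distinct points of $\Gamma_n$.

\begin{theorem}\label{Tconv}
Let $y$ be non-resonant and $\eta$ arbitrary. If
\begin{equation}\label{Br}
\sum_{j\ge0}2^{-j}\log\frac1{\Omega(2^j)}<\infty,
\end{equation}
then $E=\sum_kp^kE_k$ converges in $\cT$ for all sufficiently small $|p|$.
\end{theorem}

By the Borel--Cantelli lemma, (\ref{Br}) holds for almost all $(\hbar,y)$. For almost all $(\hbar,\eta)$ it holds at every label $y=\hbar\mu+\eta\rho$ with $\mu$ a Young diagram.

\begin{proof}
We double the order of truncation at each step, in the manner of Brjuno \cite{Br}. Shifting $u$, assume $\sum_j y_j=0$. Write
\[
G=\cB[E]^{-1}=\sum_{n\ge0}\kappa^n\sum_{|k|\le n}X^kG_{n,k}(v),\qquad G_{0,0}=\Theta^{-1}.
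\]
The geometric series shows that $G_{n,k}$ has the multipliers of $1/\Theta(v-km)$ and has poles only on $\Gamma_n$. By Theorem \ref{Tmain} and Lemma \ref{LF}, \emph{these poles are simple}.

\emph{Norms.} Put $c_0=N/(2\log|\omega|^{-1})$ and $\beta=c_0\Rea m\,\Rea\eta$, and define
\[
\varphi(v)=e^{c_0(\Rea v)^2},\qquad \varphi_k(v)=e^{-\beta k^2}\varphi(v-km).
\]
By (\ref{A2}), the functions $|f|/\varphi$ for $f\in\cT$, and $|G_{n,k}|\varphi_k$, are $\Lambda$-periodic. For $k=k_1+k_2+k_3$, expanding the squares gives
\begin{equation}\label{wts}
\varphi_k(v)\,\varphi(v+k_1\hbar+k_2\eta)=e^{\beta k_2^2}\,\varphi_{k_1}(v)\,\varphi_{k_3}\big(v+(k_1+k_2)\hbar\big).
\end{equation}
For $f=\sum_n\kappa^nf_n$ with $f_n\in\cT$, and for $A=\sum_{|k|\le n}\kappa^nX^kA_{n,k}$, set
\begin{gather*}
\|f\|_r=\sum_nr^n\sup_v\frac{|f_n|}\varphi,\qquad
\|A\|_r^{(i)}=\sum_{n,k}r^n\sup_v|A_{n,k}|\,\varphi_k\,{\rm dist}(v,\Gamma_n)^i\quad(i=1,2),\\
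|A|_r=\sum_{n,a}r^n\Big|\lim_{v\to-y_a}(v+y_a)^2A_{n,0}(v)\Big|.
\end{gather*}
Below, $C$ denotes constants independent of the truncation order. We need three estimates.

(a) With $b(r)=\sum_{k\in\Z}(re^\beta)^{k^2}$,
\[
\|A\,\cB[f]\,A'\|_r^{(2)}\le b(r)\,\|A\|_r^{(1)}\|f\|_r\|A'\|_r^{(1)}.
\]
This follows from (\ref{wts}) and the inclusion $\Gamma_n+l\hbar\subset\Gamma_{n+|l|}$. The bound holds with $b(r)$ replaced by $1$ for $AfA'$, and by $b(r)-1$ for $A(\cB[f]-f)A'$.

(b) If $A$ has degree less than $2n$ in $\kappa$ and only simple poles, then $\|A\|^{(1)}_r\le C\,\|A\|_r^{(2)}/\Omega(2n)$. Outside the discs of radius $\Omega(2n)/2$ around the points $v_1$ of the relevant set $\Gamma_{n'}$, this is immediate. Inside such a disc, apply the maximum principle to $(v-v_1)A_{n',k}(v)e^{\zeta(v-v_1)}$, where $\zeta$ is the derivative of $\log\varphi_k$ at $v_1$ in the real direction. The quadratic remainder of $\log\varphi_k$ is bounded independently of $k$ and $v_1$.

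(c) We have $|A|_r\le C\|A\|_r^{(2)}$. If $f(u_*)=0$, then $\|f\|_r\le C\,|\Theta^{-1}f\,\Theta^{-1}|_r$, because an element of $\cT$ vanishing at $u_*$ is determined by its values at the points $-y_a$.

\emph{Induction.} Let $n=2^j$. Denote by $H,F$ the parts of $G,E$ of degree less than $n$ in $\kappa$. Denote by $H',F'$ their parts of degrees $n,\dots,2n-1$, and let $\Pi$ project onto these degrees. Since
\[
G-2H+H\cB[E]H=(G-H)\,\cB[E]\,(G-H)=O(\kappa^{2n}),
\]
we have
\begin{equation}\label{New}
H'=-\Pi\big(H\cB[F]H\big)-\Pi\big(H\cB[F']H\big).
\end{equation}
Fix small $\delta$ and $r_0$. Suppose that for some $r_j\le r_0$,
\begin{equation}\label{ind}
\|H-\Theta^{-1}\|^{(1)}_{r_j}\le\delta(1-2^{-j}),\qquad\|F-\Theta\|_{r_j}\le\delta(1-2^{-j}).
\end{equation}
This holds for $j=0$. Let $r\le r_j$. By (a), the first term on the right of (\ref{New}) has norm $\|\cdot\|_r^{(2)}$ at most $C(r/r_j)^n$. The second term differs from $-\Theta^{-1}F'\Theta^{-1}$ by at most $C(\delta+b(r_0)-1)\|F'\|_r$ in that norm.

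The poles of $H'$ are simple, so $|H'|_r=0$. Hence (c) gives
\[
\|F'\|_r\le C(r/r_j)^n+C(\delta+b(r_0)-1)\|F'\|_r.
\]
If $\delta$ and $r_0$ are small enough, independently of $j$, then $\|F'\|_r\le C(r/r_j)^n$. Now (\ref{New}) and (b) give
\[
\|H'\|^{(1)}_r+\|F'\|_r\le\frac{C_1}{\Omega(2n)}\,(r/r_j)^n,
\]
with a constant $C_1$ that we may take larger than $\delta\,\Omega(0)$. Choose $r_{j+1}<r_j$ so that the right side equals $\delta2^{-j-1}$ at $r=r_{j+1}$. Then (\ref{ind}) holds for $j+1$. By (\ref{Br}),
\[
\sum_j\log\frac{r_j}{r_{j+1}}=\sum_j2^{-j}\log\frac{2^{j+1}C_1}{\delta\,\Omega(2^{j+1})}<\infty .
\]
Thus $r_j$ decreases to some $r_\infty>0$, and $\|E\|_{r_\infty}<\infty$.
\end{proof}

Non-resonance alone is not enough.

\begin{theorem}\label{Tdiv}
Suppose that $\hbar\Z+\Lambda$ is dense in $\C$ and does not contain $\eta$. Then $E$ has zero radius of convergence for a residual set of non-resonant $y\in\C^N$.
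\end{theorem}

\begin{proof}
For $v_0=-y_a$, the equation $g(v_0)=0$ of Lemma \ref{LF} expresses $E(v_0)$ as a sum over closed walks on $\Z$ that meet $0$ only at their ends. A step from $l$ to $l+j$ has weight $\pm\kappa^{j^2}E(v_0+l\hbar+j\eta)$. An intermediate point $l$ has weight $1/E(v_0+l\hbar)$.

A walk that goes at least as far as $\pm k$ costs at least $p^k$. Equality holds only for the walks straight to $\pm k$ and back by unit steps. Therefore $E_1,\dots,E_{k-1}$ are regular at generic points of the divisor $y_2-y_1+k\hbar\in\Lambda$. Up to terms regular there,
\[
E_k(-y_1)=\pm\frac{\prod_{l=0}^{k-1}\Theta_1(l\hbar+\eta)\,\prod_{l=1}^{k}\Theta_1(l\hbar-\eta)}{\Theta_1(k\hbar)\,\prod_{l=1}^{k-1}\Theta_1(l\hbar)^2}.
\]
The numerator is generically non-zero on the divisor, since $\eta\notin\hbar\Z+\Lambda$. So $E_k(-y_1)$ has a pole there. The union of these divisors over $k\ge1$ is dense. Hence, for each integer $C$, the set where $|E_k(-y_1)|\le C^k$ for all $k\geq1$ is nowhere dense. The resonant set is also a countable union of nowhere dense sets, and the theorem follows.
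\end{proof}

\section{Discussion}

\begin{itemize}
\item Theorems \ref{Tmain} and \ref{Tqq} extend the formula (\ref{GZ}) to all orders in $p$. Theorem \ref{Tmain} also shows that $E$, normalized as in Section 5, is symmetric in $y_1,\dots,y_N$.

\item By Theorems \ref{Tqq} and \ref{Tconv}, the ratio $\langle\chi(u)\rangle/\langle\chi(u_*)\rangle$ at $\epsilon=0$ is a convergent instanton series under (\ref{Br}). We have not shown that (\ref{Br}) is the sharp condition.

\item The eigenfunctions $\Psi$ are treated only as formal series. We make no claim about their convergence or about a Hilbert space realization of the Hamiltonians.

\item It would be interesting to find the kernel of the characteristic determinant for root systems of type ${\rm BC}_N$, and an equation that is exact at $\epsilon\ne0$.
\end{itemize}

\appendix
\section{Elliptic functions}

We use
\begin{equation}\label{A1}
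\theta_p(x)=\sum_{n\in\Z}p^{\frac{n^2-n}2}(-x)^n,\qquad\vartheta_p(x)=x^{-1/2}\theta_p(x),\qquad[u]=e^{-u/2}\theta_\omega(e^u).
\end{equation}
Fix $\sigma=\log\omega$. The function $[u]$ is odd and entire, has simple zeros exactly on $\Lambda=2\pi i\Z+\sigma\Z$, and satisfies
\begin{equation}\label{A2}
[u+2\pi i]=-[u],\qquad[u+\sigma]=-e^{-u-\sigma/2}[u].
\end{equation}
For $n\in\Z^N$, let $\sgn(n)$ be the sign of the map $j\mapsto j-n_j$ of $\Z/N\Z$ if this map is bijective, and $0$ otherwise. In the variables of Section 2, Macdonald's identity of type $A_{N-1}^{(1)}$ \cite{Mac} reads
\begin{equation}\label{A3}
\Delta:=\prod_{k\ge1}(1-p^k)^{-\frac{(N-1)(N-2)}2}\prod_{i<j}\theta_p(x_j/x_i)
=\sum_{\alpha\in\Z^N,\ \sum_j\alpha_j=0}\sgn(\alpha)\,s^{\alpha\cdot\alpha}w^\alpha .
\end{equation}

\begin{thebibliography}{99}\small
\bibitem{KS} P. Koroteev, Sh. Shakirov, \emph{The quantum DELL system}, Lett. Math. Phys. 110 (2020) 969; arXiv:1906.10354.
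\bibitem{GZ} A. Grekov, A. Zotov, \emph{Characteristic determinant and Manakov triple for the double elliptic integrable system}, SciPost Phys. 10 (2021) 055; arXiv:2010.08077.
\bibitem{K} P. Koroteev, \emph{The Diamond of Integrability}, arXiv:2612.14966.
\bibitem{GR} I. Gaiur, V. Roubtsov, \emph{Elliptic Cartier--Foata--Capelli integrability and the Fay identity}, arXiv:2612.16577.
\bibitem{Zo} A. Zotov, \emph{Classical integrability of the Koroteev--Shakirov system with elliptic dependence on momenta and trigonometric or rational dependence on coordinates}, arXiv:2612.04237.
\bibitem{BH} H. Braden, T. Hollowood, \emph{The curve of compactified 6D gauge theory and integrable systems}, JHEP 12 (2003) 023.
\bibitem{NS} N. Nekrasov, S. Shatashvili, \emph{Quantization of integrable systems and four dimensional gauge theories}, arXiv:0908.4052.
\bibitem{PG} V. Pasquier, M. Gaudin, \emph{The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A 25 (1992) 5243.
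\bibitem{ER} B. Enriquez, V. Rubtsov, \emph{Commuting families in skew fields and quantization of Beauville's fibration}, Duke Math. J. 119 (2003) 197.
\bibitem{BT} O. Babelon, M. Talon, \emph{Riemann surfaces, separation of variables and classical and quantum integrability}, Phys. Lett. A 312 (2003) 71.
\bibitem{NY} H. Nakajima, K. Yoshioka, \emph{Instanton counting on blowup I}, Invent. Math. 162 (2005) 313.
\bibitem{N} N. Nekrasov, \emph{BPS/CFT correspondence: non-perturbative Dyson--Schwinger equations and $qq$-characters}, JHEP 03 (2016) 181.
\bibitem{KP} T. Kimura, V. Pestun, \emph{Quiver elliptic W-algebras}, Lett. Math. Phys. 108 (2018) 1383.
\bibitem{P} R. Poghossian, \emph{Deforming SW curve}, JHEP 04 (2011) 033.
\bibitem{NPS} N. Nekrasov, V. Pestun, S. Shatashvili, \emph{Quantum geometry and quiver gauge theories}, Commun. Math. Phys. 357 (2018) 519.
\bibitem{GN} A. Grekov, N. Nekrasov, \emph{Elliptic Calogero--Moser system, crossed and folded instantons, and bilinear identities}, arXiv:2310.04571.
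\bibitem{Ze} Y. Zenkevich, \emph{Spiralling branes, affine $qq$-characters and elliptic integrable systems}, arXiv:2412.20926.
\bibitem{Br} A. D. Brjuno, \emph{Analytic form of differential equations}, Trans. Moscow Math. Soc. 25 (1971) 131.
\bibitem{Mac} I. G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. 15 (1972) 91.
\end{thebibliography}

\end{document}
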